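\documentclass[10pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\sflo}{\operatorname{sf}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Short proofs of fixed-space bifurcation\\ and of symmetry breaking in a nine-body family}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two main theorems of Garrisi, Portaluri and Wu, under their original hypotheses. The first counts bifurcation instants with a prescribed exact stabilizer. Its known proof invokes the spectral-flow bifurcation theorem, which rests on cogredient parametrices and the Conley index. We prove it from the basic properties of spectral flow and two textbook facts of Morse theory, by means of an exact normal form and one auxiliary cubic variable.

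The second theorem gives simultaneous bifurcation of two reflection types in a Newtonian nine-body family. We replace the isotypic decomposition of the satellite Hessian by a single two-body inequality, and we decide both endpoint indices with one test vector.
\end{abstract}

\section{Introduction}

A jump in the index of the Hessian along a branch of symmetric critical points produces new critical points, but does not tell us how symmetric they are. Garrisi, Portaluri and Wu \cite{GPW} recently gave a criterion that determines the exact stabilizer, and applied it to central configurations of nine bodies. Both of their theorems are restated below and proved in full. We use no lemma of \cite{GPW}, and we assume no bifurcation theorem.

\subsection{Bifurcation with a prescribed stabilizer}

A finite group $G$ acts orthogonally on a real separable Hilbert space $\cH$. For $\lambda\in I=[a,b]$, let $f_\lambda$ be a functional on a fixed ball about $0$. The hypotheses are as follows.
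\begin{enumerate}[(H1)]
\item Each $f_\lambda$ is $C^2$, and $f_\lambda(u)$, $Df_\lambda(u)$, $D^2f_\lambda(u)$ are jointly norm-continuous in $(\lambda,u)$.
\item Each $f_\lambda$ is $G$-invariant and has a critical point at $0$.
\item The Hessian $L_\lambda$ of $f_\lambda$ at $0$ is Fredholm.
\end{enumerate}
For $K\le G$, write $L^K_\lambda$ for the restriction of $L_\lambda$ to the fixed space $\cH^K$, and put $\nu_K(t)=\dim\ker L_t^K$. Given $H\le G$, let $\mathcal K_H$ be the set of subgroups that are minimal among those strictly containing $H$. Put
\[
 \Sigma_H=\{t\in(a,b):\nu_H(t)>0\},\qquad
 \cE_H=\{t\in\Sigma_H:\nu_K(t)>0\text{ for some }K\in\mathcal K_H\}.
\]
If $\Sigma_H$ is finite, let $B_H$ be the sum of $\nu_H$ over $\cE_H$, and let $M_H$ be its maximum over $\Sigma_H\setminus\cE_H$. Each is $0$ when the corresponding set is empty. We call $t$ a \emph{bifurcation instant} if there are critical points $u_j\neq0$ of $f_{\lambda_j}$ with $(\lambda_j,u_j)\to(t,0)$. The Morse index is denoted by $m^-$.

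\begin{theoremA}[\cite{GPW}]
Assume \textup{(H1)--(H3)}. Let $L_a^H$ and $L_b^H$ be invertible, and let $s_H=\sflo(L^H;I)$ be the spectral flow.
\begin{enumerate}[(i)]
\item If $s_H\ne0$, then $(a,b)$ contains a bifurcation instant with all $u_j\in\cH^H$.
\item If $\Sigma_H$ is finite and $|s_H|>B_H$, then $M_H\geq1$, and at least $\lceil(|s_H|-B_H)/M_H\rceil$ points of $\Sigma_H\setminus\cE_H$ are bifurcation instants with $\operatorname{Stab}_G(u_j)=H$ for all $j$.
\end{enumerate}
When the Morse indices of $L^H_\lambda$ are finite, $s_H=m^-(L_a^H)-m^-(L_b^H)$.
\end{theoremA}

\subsection{Two reflection types in the nine-body problem}

Identify the plane with $\C$, and let $a\in\cJ=[a_0,a_1]=[0.708,\,0.70805]$. Place unit masses at the four points $\pm1,\pm i$, masses $\beta$ at the four points $(\pm1\pm i)a$, and a mass $\mu$ at the origin. Define
\begin{gather*}
 d_\pm=\sqrt{1\pm2a+2a^2},\qquad v=(2a^2)^{-3/2},\qquad \gamma=\tfrac14(1+2\sqrt2),\\
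 F_0=\sum_\pm\frac{2(1\pm a)}{d_\pm^3},\qquad F_1=\sum_\pm\frac{2\pm1/a}{d_\pm^3},\qquad
 c_0=\gamma+\beta F_0,\qquad c_1=\beta\gamma v+F_1 .
\end{gather*}
By symmetry, the central body feels no force and the eight satellites are accelerated radially. Their accelerations are $-(\mu+c_0)$ times the position on the first square and $-(\mu v+c_1)$ times the position on the second. The configuration is therefore central, with multiplier $\omega^2$, when
\begin{equation}\label{eq:family}
 \mu=\mu(a)=\frac{c_1-c_0}{1-v},\qquad \omega^2=\mu+c_0=\mu v+c_1 .
\end{equation}
The constant $\beta$ is fixed by the linear equation $\mu(a_0)=150$. We put $\mu_-=\mu(a_1)$.

The group $D_4$ is generated by $r:z\mapsto iz$ and $s:z\mapsto\bar z$, each combined with the relabelling of satellites that makes it fix the configuration. Let $H_{\rm ax}=\langle s\rangle$ and $H_{\rm diag}=\langle rs\rangle$. Configurations are taken modulo translations, rotations and dilations, and $W$ is the $14$-dimensional tangent space to shape space.

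\begin{theoremB}[\cite{GPW}]
The function $\mu$ is strictly decreasing on $\cJ$, and $142<\mu_-<143$. Let $H$ be either $H_{\rm ax}$ or $H_{\rm diag}$.
\begin{enumerate}[(i)]
\item The shape Hessian is nondegenerate at $\mu=\mu_-$ and at $\mu=150$. Its Morse indices at these masses are $0$ and $1$ on the $7$-dimensional space $W^H$, and $0$ and $2$ on $W$. The spectral flows for increasing $\mu$ are thus $-1$ and $-2$.
\item There is a mass $\mu_*\in(\mu_-,150)$, the same for both choices of $H$, at which central configurations with stabilizer exactly $H$ bifurcate from the family.
\item In every nontrivial $H$-fixed central configuration close to the bifurcation point, the central body lies on the axis of $H$ and away from the centre of mass.
\end{enumerate}
\end{theoremB}

\subsection{Relation to earlier proofs}

In \cite{GPW}, the existence part of Theorem A is obtained by quoting the bifurcation theorem of Fitzpatrick, Pejsachowicz and Recht \cite{FPR}, in the form given by Pejsachowicz and Waterstraat \cite{PW}. The proof in \cite{PW} passes to a strongly indefinite problem, applies a cogredient parametrix from \cite{FPR}, and compares Morse indices along finite-dimensional approximations. It ends with the continuation property of the Conley index.

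We keep the plan of reducing to finite dimensions, but replace these ingredients by two short lemmas. Lemma~\ref{lem:normal} is an exact variant of the parametrix, so no approximation is needed. Its square-root step comes from Palais's proof of the Morse lemma \cite{Palais63}. Lemma~\ref{lem:finite} is classical, and is usually deduced from the continuation of critical groups or of the Conley index \cite{Chang,MW}. We prove it by extending the function so that no boundary is present. The cubic used for this is the usual birth--death model, employed as in the doubling trick for generating functions \cite[\S3.2]{ACGK}. The nesting of sublevel sets that follows is a standard stability argument; see also \cite{ABH} for global sublevel pairs in bifurcation theory. The final count in Theorem A(ii) is that of \cite{GPW}.

For Theorem B, the proof in \cite{GPW} adds a rank-one rotational term to the Hessian. It then computes and estimates five isotypic blocks on the whole of $\cJ$, and encloses nested Schur complements at the endpoints. Lemma~\ref{lem:positive} removes the rotational term and all the block estimates on $\cJ$. Only one $4\times4$ form remains, and it is needed at two points. The scalar Schur complement and the use of relative coordinates for this form are taken from \cite{GPW}. Separating radial from angular variations around a heavy mass is a familiar idea; see \cite{Moeckel} and \cite[\S2.3]{HW}.

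\subsection{Organization of the paper}

Section 2 proves Theorem A. Section 3 proves Theorem B, using nothing from Section 2 except the formula for the spectral flow in finite dimensions. Section 4 contains two closing remarks.

\section{Spectral flow and exact stabilizers}

\subsection{Standard facts}

We use Phillips's definition of spectral flow for norm-continuous paths of bounded self-adjoint Fredholm operators \cite{Phillips}. Suppose that, throughout a parameter interval, $\pm\epsilon$ are not in the spectrum and $[-\epsilon,\epsilon]$ misses the essential spectrum. The flow over that interval is then the change in the number of eigenvalues in $[0,\epsilon]$.

The flow is additive under concatenation and direct sums, and vanishes on invertible paths. It is invariant under homotopies that keep the endpoints invertible. In finite dimensions it equals the initial Morse index minus the final one.

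We also need two facts about a proper $C^2$ function $\Gamma$ on a finite-dimensional manifold without boundary. See \cite[\S3]{Milnor}, and \cite[Chapter I]{Chang} for the $C^2$ case. Let $c<d$ be regular values.
\begin{enumerate}[(M1)]
\item If $\Gamma^{-1}[c,d]$ contains no critical point, then $\{\Gamma\le c\}$ is a deformation retract of $\{\Gamma\le d\}$.
\item If it contains exactly one, which is nondegenerate of index $m$, then the singular homology group $H_k(\{\Gamma\le d\},\{\Gamma\le c\})$ is nonzero exactly when $k=m$.
\end{enumerate}

\subsection{An exact normal form}

\begin{lemma}\label{lem:normal}
Let $L_\lambda$, $\lambda\in I$, be a norm-continuous path of bounded self-adjoint Fredholm operators on $\cH$, with invertible endpoints. There are an orthogonal splitting $\cH=X\oplus Y$ with $\dim X<\infty$ and a norm-continuous path of invertible operators $T_\lambda$ such that
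\[
 T_\lambda^*L_\lambda T_\lambda=S_\lambda\oplus A ,
\]
where $A$ is invertible and independent of $\lambda$. Moreover, $\sflo(L;I)=m^-(S_a)-m^-(S_b)$.
\end{lemma}

\begin{proof}
Fix $t\in I$, and let $A_\lambda$ be the compression of $L_\lambda$ to $E=(\ker L_t)^\perp$. Since $A_t$ is invertible, for $\lambda,\lambda'$ near $t$ the binomial series defines an invertible operator $R=(A_\lambda^{-1}A_{\lambda'})^{1/2}$. Each $A_\lambda(A_\lambda^{-1}A_{\lambda'})^k$ is self-adjoint, so $R^*A_\lambda=A_\lambda R$. Hence $R^*A_\lambda R=A_{\lambda'}$. Extend $R$ by the identity on $\ker L_t$.

Partition $I$ into intervals $[\lambda_{k-1},\lambda_k]$ on which this construction applies with $\lambda'=\lambda_{k-1}$. It gives subspaces $E_k$ and operators $R^{(k)}_\lambda$. Set $R_a=1$, and $R_\lambda=R^{(k)}_\lambda R_{\lambda_{k-1}}$ on the $k$th interval. This path is continuous. By induction on $k$,
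\[
 \ip{L_\lambda R_\lambda y}{R_\lambda y'}=\ip{L_ay}{y'}\qquad\text{for all }y,y'\in Y_0:=\bigcap_kR_{\lambda_{k-1}}^{-1}E_k .
\]

Let $J=L_a|L_a|^{-1}$ and $Y=Y_0\cap JY_0$. Then $Y$ is closed, has finite codimension, and satisfies $JY=Y$. The compression $A$ of $L_a$ to $Y$ satisfies $\ip{Ay}{Jy}=\ip{|L_a|y}{y}\ge c\norm y^2$ for some $c>0$. Being self-adjoint and bounded below, $A$ is invertible. With $X=Y^\perp$, write
\[
 R_\lambda^*L_\lambda R_\lambda=\begin{pmatrix}B_\lambda&C_\lambda^*\\C_\lambda&A\end{pmatrix},\qquad
 N_\lambda=\begin{pmatrix}0&0\\-A^{-1}C_\lambda&0\end{pmatrix}.
\]
Then $T_\lambda=R_\lambda(1+N_\lambda)$ has the required property, with $S_\lambda=B_\lambda-C_\lambda^*A^{-1}C_\lambda$.

Finally, the invertible operators $R_{a+\tau(\lambda-a)}(1+\tau N_\lambda)$, $0\le\tau\le1$, join the identity to $T_\lambda$. So $L$ and $S\oplus A$ are homotopic through paths with invertible endpoints, and the formula for the flow follows.
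\end{proof}

\subsection{A cubic extension in finite dimensions}

\begin{lemma}\label{lem:finite}
Let $g_\lambda$, $\lambda\in I$, be $C^2$ functions near a closed ball about $0\in\R^n$, with $g_\lambda(x)$ and $\nabla g_\lambda(x)$ jointly continuous. Suppose that $0$ is the only critical point in the ball for every $\lambda$, and that it is nondegenerate for $\lambda=a,b$. Then its Morse indices at $a$ and $b$ are equal.
\end{lemma}

\begin{proof}
We may assume that $n\ge1$, that $g_\lambda(0)=0$, and that the ball has radius $3$. On the sphere $S^n=\R^n\cup\{\infty\}$ choose smooth functions $\chi$ and $\psi$ as follows. The function $\chi$ equals $1$ on $\{|x|\le2\}$ and is supported in $\{|x|<3\}$. The function $\psi$ takes values in $[-1,1]$, equals $1$ on $\{|x|\le1\}$, and equals $-1$ outside $\{|x|<2\}$. Take $\delta>0$ with
\begin{equation}\label{eq:delta}
 3\delta\max|\nabla\psi|<\min\{|\nabla g_\lambda(x)|:\lambda\in I,\ 1\le|x|\le2\},
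\end{equation}
and define proper functions on $S^n\times\R$ by
\[
 \Gamma_\lambda(x,\tau)=\chi(x)g_\lambda(x)+\delta\bigl(\tau^3-3\psi(x)\tau\bigr).
\]

At a critical point we have $\tau^2=\psi(x)$, so $|x|<2$ and $|\tau|\le1$. We also have $\nabla g_\lambda(x)=3\delta\tau\nabla\psi(x)$. By \eqref{eq:delta} this forces $|x|<1$, and hence $x=0$. Thus, for every $\lambda$, the only critical points are $(0,1)$, with value $-2\delta$, and $(0,-1)$, with value $2\delta$.

For $|c|\le\delta$, consider the pair $P_\lambda(c)=(\{\Gamma_\lambda\le c\},\{\Gamma_\lambda\le c-4\delta\})$. By (M1), the inclusions among these pairs, for fixed $\lambda$, induce isomorphisms in homology. If $\sup|\Gamma_\lambda-\Gamma_{\lambda'}|\le\delta$, then
\[
 P_\lambda(-\delta)\subset P_{\lambda'}(0)\subset P_\lambda(\delta).
\]
So $H_k(P_\lambda(0))\ne0$ implies $H_k(P_{\lambda'}(0))\neq0$. By uniform continuity, finitely many such steps lead from $a$ to $b$.

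For $\lambda=a,b$, the point $(0,1)$ is nondegenerate and has the same index as the critical point $0$ of $g_\lambda$. By (M2), this index is the only degree in which $P_\lambda(0)$ has nonzero homology. The two indices therefore agree.
\end{proof}

\subsection{Proof of Theorem A}

\begin{theorem}[\cite{FPR,PW}]\label{thm:flow}
Assume \textup{(H1)--(H3)} with trivial group. If $L_a,L_b$ are invertible and $\sflo(L;I)\ne0$, then $I$ contains a bifurcation instant.
\end{theorem}

\begin{proof}
Suppose that there is none. By compactness of $I$, some ball about $0$ contains no nonzero critical point of any $f_\lambda$. Replace $f_\lambda$ by $f_\lambda\circ T_\lambda$ on a smaller ball, so that the Hessian at $0$ becomes $S_\lambda\oplus A$. Let $\pi_X,\pi_Y$ be the orthogonal projections.

For small $x\in X$, the map $y\mapsto y-A^{-1}\pi_Y\nabla f_\lambda(x+y)$ is a contraction of a small ball in $Y$, uniformly in $\lambda$. Its fixed point $w_\lambda(x)$ is jointly continuous and is $C^1$ in $x$, with $w_\lambda(0)=0$ and $Dw_\lambda(0)=0$. The function $g_\lambda(x)=f_\lambda(x+w_\lambda(x))$ has gradient $\pi_X\nabla f_\lambda(x+w_\lambda(x))$. It is therefore $C^2$, has Hessian $S_\lambda$ at $0$, and has no other critical point in a fixed small ball.

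Lemma~\ref{lem:finite} gives $m^-(S_a)=m^-(S_b)$. By Lemma~\ref{lem:normal} the spectral flow is zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem A]
The gradient of $f_\lambda$ is equivariant, so it maps points of $\cH^K$ into $\cH^K$. Hence critical points of $f_\lambda|_{\cH^K}$ are critical points of $f_\lambda$, which is Palais's principle \cite{Palais79}. Also, $\cH^K$ reduces $L_\lambda$, so $L_\lambda^K$ is self-adjoint and Fredholm.

If $u_j\in\cH^K\setminus\{0\}$ is critical for $f_{\lambda_j}$ and $(\lambda_j,u_j)\to(t,0)$, then
\[
 L_tu_j=\int_0^1\bigl(L_t-D^2f_{\lambda_j}(\tau u_j)\bigr)u_j\,d\tau=o(\norm{u_j}),
\]
so $L^K_t$ is not invertible. In other words,
\begin{equation}\label{eq:necessary}
 \text{bifurcation within }\cH^K\text{ at }t\quad\Longrightarrow\quad\nu_K(t)>0 .
\end{equation}
Part (i) is now Theorem~\ref{thm:flow} on $\cH^H$, with the endpoints excluded by \eqref{eq:necessary}.

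For (ii), let $s(t)$ be the flow of $L^H$ over a small interval around $t\in\Sigma_H$, so that $s_H=\sum_ts(t)$. On this interval a small spectral window contains exactly $\nu_H(t)$ eigenvalues. Thus $s(t)$ is a difference of two integers in $[0,\nu_H(t)]$, and $|s(t)|\le\nu_H(t)$. If $N$ is the number of $t\in\Sigma_H\setminus\cE_H$ with $s(t)\ne0$, we obtain
\[
 |s_H|\le B_H+M_HN .
\]
Hence $M_H\ge1$ and $N\ge\lceil(|s_H|-B_H)/M_H\rceil$.

At each of these $N$ points $t$, Theorem~\ref{thm:flow} and \eqref{eq:necessary} give a sequence $u_j\in\cH^H$ bifurcating at $t$ itself. If infinitely many $u_j$ had a stabilizer larger than $H$, a single $K\in\mathcal K_H$ would fix a subsequence. Then \eqref{eq:necessary} would give $t\in\cE_H$. So the stabilizer is $H$ once finitely many terms are discarded.

The last assertion follows from Lemma~\ref{lem:normal}, because $m^-(L^H_\lambda)=m^-(S_\lambda)+m^-(A)$.
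\end{proof}

\section{Central configurations of nine bodies}

\subsection{The branch in relative coordinates}

In the table below and in \eqref{eq:matrices}, each decimal is correct to within one unit in its last place. All entries follow by rational operations from $\sqrt2=1.414213562$ and the first two rows on the left, which can be checked by squaring. One finds $\beta=0.365057$. The quantities $\theta,A,B,C$ are defined in \eqref{eq:V} and \eqref{eq:ABC}.
\[
\begin{array}{c|rr||c|rr}
\toprule
 &a_0&a_1& &a_0&a_1\\\midrule
 d_-&0.765851160&0.765878323&c_1&2.196025&2.195961\\
 d_+&1.848926175&1.848991510&\mu&150&142.089\\
 1-v&0.00378005&0.00399109&\theta&0.975356&0.974033\\
 F_0&1.840563&1.840161&A&-1.008506&-1.008805\\
 F_1&1.847947&1.847957&B&3.392933&3.392978\\
 c_0&1.629017&1.628870&C&-2.186151&-2.185510\\\bottomrule
\end{array}
\]

\begin{lemma}\label{lem:mass}
On $\cJ$ we have $\omega^2>\mu>140$ and $\mu'<0$.
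\end{lemma}

\begin{proof}
Since $d_\pm>3/4$ and $|d_\pm'|\le\sqrt2$, we have $d_\pm^{-3}<2.4$ and $|(d_\pm^{-3})'|<13.5$. In each of $F_0,F_1$, the two numerators are positive, add up to $4$, and have derivatives of modulus at most $2$. Hence $|F_0'|,|F_1'|<64$.

As $v$ is decreasing, the table gives $0<1-v<0.004$, and so $-4.3<v'=-3v/a<-4$. It follows that $|c_1'-c_0'|<100$. Therefore $c_1-c_0>0.567-100(a_1-a_0)>0.56$, which gives $\mu>140$. Finally, $\omega^2-\mu=c_0>0$ and $(1-v)\mu'=c_1'-c_0'+\mu v'<100-560$.
\end{proof}

Let $z\in\C^8$ be the positions of the satellites relative to the central body, and let $m_j$ be their masses. Let $q=q(a)\in\C^8$ be the given configuration, with $q_1,\dots,q_4$ on the first square. Put $M=\mu+4+4\beta$ and $Z(z)=\sum m_jz_j$. Measured from the centre of mass, the central body is at $-Z(z)/M$, and the moment of inertia is $\sum m_j|z_j|^2-|Z(z)|^2/M$.

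A central configuration can be scaled to have multiplier $\omega^2(a)$. Such configurations are exactly the critical points of the Newtonian potential plus $\omega^2/2$ times the moment of inertia, that is, of
\begin{equation}\label{eq:V}
\begin{gathered}
 V_a(z)=V^0_a(z)-\frac\theta2|Z(z)|^2,\qquad\theta=\frac{\omega^2}M,\\
 V_a^0(z)=\sum_jm_j\Bigl(\frac\mu{|z_j|}+\frac{\omega^2}2|z_j|^2\Bigr)+\sum_{j<k}\frac{m_jm_k}{|z_j-z_k|}.
\end{gathered}
\end{equation}
Since $Z(q)=0$, the point $q$ is critical for both functions. Their Hessian forms at $q$ are related by $Q=Q^0-\theta|Z|^2$.

To remove rotations, we use the fixed $D_4$-invariant real hyperplane
\[
 \cS=\Bigl\{z\in\C^8:\im\sum_{j\le4}\bar q_jz_j=0\Bigr\}.
\]
It contains $q$ and is transverse to $iq$. So each rotation class near $q$ has a unique representative in $\cS$ near $q$, with the same stabilizer. Near $q$, critical points of $V_a|_\cS$ are critical points of $V_a$.

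The decomposition $\C^8=\R q\oplus\R iq\oplus W$, orthogonal for the mass metric, is $D_4$-invariant. By homogeneity and rotation invariance, $Q(q,\cdot)$ is $3\omega^2$ times the mass product with $q$, and $Q(iq,\cdot)=0$. On $W$, the form $Q$ is the shape Hessian up to a positive factor. Consequently,
\begin{equation}\label{eq:shape}
 Q|_\cS\ \cong\ (\text{a positive form on }\R q)\oplus Q|_W\qquad\text{equivariantly}.
\end{equation}
Multiplication by $i$ interchanges the two eigenspaces of a reflection on $\C^8$, so each has dimension $8$. A reflection fixes $q$ and reverses $iq$, and hence $\dim W^H=7$.

\subsection{A two-body inequality and the scalar reduction}

\begin{lemma}\label{lem:positive}
For every $a\in\cJ$, the form $Q^0$ is positive definite on $\cS$.
\end{lemma}

\begin{proof}
Write a displacement as $y_j=q_j\eta_j$, with $\eta_j=\rho_j+i\tau_j$. Since $q$ is critical, $Q^0(y)$ is the second derivative of $V_a^0$ at $t=0$ along the curve $z_j=q_je^{t\eta_j}$. The $j$th one-body term contributes
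\[
 m_j\bigl(\mu/|q_j|+2\omega^2|q_j|^2\bigr)\rho_j^2\ge280\,m_j\rho_j^2 .
\]

For a pair $j<k$, write $1/|z_j-z_k|=e^{-\phi}$, where $\phi=\re\log(z_j-z_k)$. Direct differentiation gives
\[
 \bigl(\log(z_j-z_k)\bigr)''=-\frac{z_jz_k(\eta_j-\eta_k)^2}{(z_j-z_k)^2}.
\]
Since $(e^{-\phi})''\ge-\phi''e^{-\phi}$, at $t=0$ we obtain
\begin{equation}\label{eq:pair}
 \Bigl(\frac1{|z_j-z_k|}\Bigr)''\ge-\re\bigl(\kappa_{jk}(\eta_j-\eta_k)^2\bigr),\qquad
 \kappa_{jk}=\frac1{D\,|q_j-q_k|},\qquad D=2-\frac{q_j}{q_k}-\frac{q_k}{q_j}.
\end{equation}
Here $q_j/q_k=Re^{i\alpha}$, with $0.998<R<1.002$ and $\cos\alpha\le1/\sqrt2$. Therefore
\[
 \re D=2-(R+R^{-1})\cos\alpha>0.58,\qquad|\im D|\le|R-R^{-1}|<0.01 .
\]
Also $|q_j-q_k|>3/4$. So $0<\re\kappa_{jk}<2.3$ and $|\im\kappa_{jk}|\le\frac12\re\kappa_{jk}$. For $\kappa=\kappa_{jk}$ and real $\rho,\tau$, it follows that
\[
 -\re\bigl(\kappa(\rho+i\tau)^2\bigr)=(\tau^2-\rho^2)\re\kappa+2\rho\tau\im\kappa\ge\tfrac12\tau^2\re\kappa-4\rho^2 .
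\]
Finally, $\sum_{j<k}m_jm_k(\rho_j-\rho_k)^2\le(\sum m_j)\sum m_j\rho_j^2\le8\sum m_j\rho_j^2$. Adding all the terms gives
\[
 Q^0(y)\ge(280-32)\sum_jm_j\rho_j^2+\frac12\sum_{j<k}m_jm_k(\tau_j-\tau_k)^2\re\kappa_{jk}.
\]
The right side vanishes only for $y\in\R iq$, and this line meets $\cS$ only at $0$.
\end{proof}

In particular, $Q$ is positive definite on $\cS_0=\cS\cap\ker Z$, where it equals $Q^0$. The equivariant map $Z:\cS\to\C$ is onto, because $\cS$ contains the constant vectors. It therefore identifies the $Q$-orthogonal complement of $\cS_0$ in $\cS$ with $\C$. A $D_4$-invariant quadratic form on $\C$ is a multiple of $|w|^2$. Thus, equivariantly,
\begin{equation}\label{eq:sigma}
 Q|_\cS\cong Q|_{\cS_0}\oplus\sigma(a)|w|^2,\qquad\sigma(a)=\min\{Q(y):y\in\cS,\ Z(y)=1\}.
\end{equation}
The function $\sigma$ is a Schur complement, so it is real analytic on $\cJ$.

\subsection{The endpoint signs}

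\begin{lemma}\label{lem:signs}
We have $\sigma(a_0)<0<\sigma(a_1)$.
\end{lemma}

\begin{proof}
\emph{Step 1: Four variables suffice.}
The minimizer in \eqref{eq:sigma} is unique. It is therefore fixed by the linear maps $s$ and $-r^2$, which preserve $Q$, $\cS$ and the constraint. A vector is fixed by both maps exactly when opposite satellites have equal displacements and conjugate satellites have conjugate displacements. These vectors form a subspace $\mathcal Y\subset\cS$ with real coordinates $(u,p,x,e)$. Writing $n=e-p$, the displacements are
\[
 u\ \text{ at }\pm i,\qquad x\ \text{ at }\pm1,\qquad p+in\ \text{ at }\pm(1+i)a,\qquad p-in\ \text{ at }\pm(1-i)a .
\]
On $\mathcal Y$ we have $Z=2x+2u+4\beta p$, which is real. If $Q$ is positive definite on $\mathcal Y$, then $\sigma>0$. If $Q$ takes a negative value on $\mathcal Y$, then $\sigma<0$ by \eqref{eq:sigma}.

\emph{Step 2: The form on $\mathcal Y$.}
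The second derivative of $1/|d|$ in the direction $\xi$ is $3\ip d\xi^2|d|^{-5}-|\xi|^2|d|^{-3}$. Put
\begin{equation}\label{eq:ABC}
 A=\sum_\pm\frac{3(a\pm1)^2-d_\pm^2}{d_\pm^5},\qquad
 B=\sum_\pm\frac{3a^2-d_\pm^2}{d_\pm^5},\qquad
 C=\sum_\pm\frac{3a(a\pm1)}{d_\pm^5}.
\end{equation}
Then
\begin{align*}
 Q={}&6\mu x^2+2c_0(x^2+u^2)+6\beta\mu v\,e^2+4\beta c_1(p^2+n^2)\\
 &+(x-u)^2/\sqrt2+\beta^2n^2/a^3\\
 &+4\beta\bigl[A(p-x)^2+B(p-u)^2+2C(2p-x-u)n+(A+B)n^2\bigr]\\
 &-\theta(2x+2u+4\beta p)^2 .
\end{align*}
The first line comes from the one-body terms, simplified by \eqref{eq:family}. The second comes from the sides of the two squares; the diagonals contribute nothing. The bracket collects the pairs joining $(1+i)a$ to the first square. Two of these have $d=(a\pm1,a)$ and $\xi=(p-x,n)$, and two have $d=(a,a\pm1)$ and $\xi=(p-u,n)$. By symmetry, the other three vertices of the second square contribute the same amount.

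In the order $(u,p,x,e)$, the symmetric matrices of $Q$ at $a_0$ and $a_1$ are, respectively,
\begin{equation}\label{eq:matrices}
\left(\begin{smallmatrix}
 5.0182&-10.9952&-4.6085&3.1923\\
 &24.4419&-4.5681&-13.4486\\
 &&898.59&3.1923\\
 &&&334.37
\end{smallmatrix}\right),\qquad
\left(\begin{smallmatrix}
 5.0232&-10.9905&-4.6032&3.1913\\
 &24.4400&-4.5629&-13.4462\\
 &&851.13&3.1913\\
 &&&317.05
\end{smallmatrix}\right).
\end{equation}

\emph{Step 3: One test vector.}
Let $y_*=(1,\,0.456,\,0.008,\,0.008)$. On $y_*$, the displayed matrices give the values $-0.00186\ldots$ and $0.00300\ldots$. The rounding in \eqref{eq:matrices} changes these by at most
\[
 10^{-4}(1.472)^2+2\cdot10^{-2}(0.008)^2<0.0003 .
\]
Hence $Q(y_*)<0$ at $a_0$, and $\sigma(a_0)<0$.

At $a_1$ we have $Q(y_*)>0.0027$. Let $y'=(0,p,x,e)$. The inequalities
\[
 9.2|px|\le p^2+22x^2,\qquad27|pe|\le3p^2+61e^2,\qquad6.4|xe|\le4x^2+4e^2
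\]
give $Q(y')\ge20p^2+800x^2+250e^2$. The last three components of the second matrix applied to $y_*$ are $0.010$, $0.151$ and $-0.378$, each with error below $0.001$. Completing squares,
\[
 Q(y_*+y')\ge0.0027-\frac{0.02^2}{20}-\frac{0.2^2}{800}-\frac{0.4^2}{250}>0 .
\]
Every vector in $\mathcal Y$ has the form $y'$ or is a multiple of some $y_*+y'$. So $Q$ is positive definite on $\mathcal Y$, and $\sigma(a_1)>0$.
\end{proof}

\subsection{Proof of Theorem B}

The assertions about $\mu$ follow from Lemma~\ref{lem:mass} and the table.

\emph{Part (i).}
By \eqref{eq:shape} and \eqref{eq:sigma}, the index and nullity on $W$ are those of $\sigma(a)|w|^2$ on $\C$. On $W^H$ they are those of the same form on the axis of $H$. Lemma~\ref{lem:signs} now gives the stated indices, and hence the spectral flows.

\emph{Part (ii).}
Since $\sigma$ is analytic and has opposite signs at the endpoints, it changes sign at some isolated zero $a_*\in(a_0,a_1)$. Put $\mu_*=\mu(a_*)$.

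The form $Q$ is nondegenerate on $\cS_0$, so the implicit function theorem applies. For $(a,w)$ near $(a_*,0)$, it gives a unique $z(a,w)\in\cS$ near $q(a_*)$ such that $Z(z)=w$ and $DV_a(z)$ vanishes on $\cS_0$. By uniqueness, $z(a,w)$ is equivariant in $w$ and $z(a,0)=q(a)$. Hence $z(a,w)$ and $w$ have the same stabilizer.

The nearby central configurations are the points $z(a,w)$ for which $w$ is critical for the smooth $D_4$-invariant function $\Phi_a(w)=V_a(z(a,w))$. By \eqref{eq:sigma}, the Hessian form of $\Phi_a$ at $0$ is $\sigma(a)|w|^2$.

Take $\varepsilon=1$ for $H_{\rm ax}$ and $\varepsilon=e^{i\pi/4}$ for $H_{\rm diag}$, so that $\R\varepsilon$ is the axis of $H$. As $\rho\to0$,
\[
 \frac1\rho\,\frac{d}{d\rho}\Phi_a(\rho\varepsilon)\longrightarrow\sigma(a).
\]
Fix a small $\delta>0$. For all sufficiently small $\rho\neq0$, the left side has opposite signs at $a=a_*-\delta$ and $a=a_*+\delta$. It therefore vanishes at some $a$ between them. By reflection symmetry, $\nabla\Phi_a(\rho\varepsilon)$ is parallel to $\varepsilon$, so this gradient is zero.

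Thus $z(a,\rho\varepsilon)$ is a central configuration. Its stabilizer is that of $\rho\varepsilon\neq0$, which is exactly $H$. Letting $\delta$ and $\rho$ tend to $0$ gives bifurcation at $\mu_*$ for both choices of $H$.

\emph{Part (iii).}
A nearby central configuration different from $q(a)$ equals $z(a,w)$ with $w\ne0$. If it is fixed by $H$, then $w\in\R\varepsilon$. Its central body is at $-w/M$ relative to the centre of mass, as claimed.\qed

\section{Concluding remarks}

The proof of Theorem B gives a central configuration of each reflection type for every sufficiently small nonzero value of $Z$ on the corresponding axis. For existence it needs only the implicit function theorem and the intermediate value theorem.

The endpoint signs still require arithmetic to about four decimals, because the minimum of $Q$ on $\{u=1\}$ is close to zero at both ends of $\cJ$. We have not addressed the uniqueness of $\mu_*$ or the linear stability of the configuration with $\mu=150$, both of which are left open in \cite{GPW}.

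\end{document}
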